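\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\title{Bounds on $R(D^*)$ and $R(D_s^*)$ to all orders in $1/m_c$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Standard Model values of $R(D^*)$ and $R(D_s^*)$ depend on one form factor that decays to light leptons do not measure. We show that it is fixed by the measured form factors up to the single combination $\Delta=h_V+h_{A_2}-h_{A_3}$. For a static $b$ quark, and apart from radiative corrections, this combination obeys $(w^2-1)\Delta^2\le\frac52(\rho^2-\frac34)[1-h_{A_1}^2(1)]$ over the whole $\tau$ phase space, where $\rho^2$ is the Isgur-Wise slope. The inequality holds to all orders in $1/m_c$, and $\Delta$ has no correction of pure order $1/m_b^n$. With light-lepton data it gives $0.242\le R(D^*)\le0.251$ and $0.240\le R(D_s^*)\le0.250$. Adding the known kinetic and chromomagnetic terms narrows these ranges to $0.244\le R(D^*)\le0.250$ and $0.241\le R(D_s^*)\le0.248$. The end points have uncertainties of $0.003$ for $D^*$ and $0.005$ for $D_s^*$, mostly from the data.
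\end{abstract}

\section{Introduction}

Lepton universality is one of the sharpest predictions of the Standard Model (SM). In $b\to c$ transitions it is tested by the ratios
\begin{equation}
R(D^*_{(s)})=\frac{Br(B_{(s)}\to D^*_{(s)}\tau\nu)}{Br(B_{(s)}\to D^*_{(s)}\ell\nu)},\qquad \ell=e,\mu ,
\end{equation}
in which $V_{cb}$ and the normalization of the form factors drop out. The present experimental average is $R(D^*)^{\rm EX}=0.281\pm0.011$ \cite{Balta}. The SM values adopted by HFLAV \cite{HFLAV} and FLAG \cite{FLAG} are, respectively,
\begin{equation}
R(D^*)^{\rm SM}=0.254\pm0.005,\qquad R(D^*)^{\rm SM}=0.2582\pm0.0051 .
\end{equation}

The charm quark is not very heavy, so the relativistic corrections to the form factors are a central issue. Zhou et al.\ \cite{Zhou} included them by solving the instantaneous Bethe-Salpeter (BS) equation and obtained $R(D^*)=0.249^{+0.001}_{-0.002}$ and $R(D_s^*)=0.251^{+0.002}_{-0.003}$. Those errors come from varying the parameters of a Cornell kernel and do not include the error of the model itself.

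The heavy quark expansion (HQE) has been applied at first order in $1/m_c$ \cite{Fajfer,BLPR,BGS} and at second order \cite{BJD,BLPRXP,BGJD,Fang}. The terms beyond the last order kept are dropped or estimated. For example, Ref.~\cite{BGS} assigns them an uncertainty of about $15\%$ in the pseudoscalar form factor. Three lattice calculations at nonzero recoil exist \cite{FNAL,HPQCD,JLQCD}, and they show some differences in this same form factor \cite{MSV}. Bounds have been derived from inclusive sum rules at fixed order \cite{Incl} and from dispersion relations with lattice input \cite{MSV,CLL}.

In this work we bound the sum of all charm mass corrections to the unmeasured form factor, without choosing an interaction kernel. The closest earlier result is due to Jugeau, Le Yaouanc, Oliver and Raynal \cite{Jugeau}. They wrote the first-order function $\chi_2(w)$ as a sum over $D$-wave states and used the Schwarz inequality to relate it to the $1/m^2$ correction to $h_{A_1}(1)$. Their bound contains a sum of inelastic form factors, which they evaluate at zero recoil. We go beyond it in three ways. We find the relation that holds at finite charm mass. We bound the inelastic sum at finite recoil by the slope alone, using the Lorentz group method of Ref.~\cite{LOR}. Finally, we turn the inequality into two-sided limits on $R(D^*)$ and $R(D_s^*)$. To our knowledge these are the first such limits that need no truncation in $1/m_c$ and no calculation of the pseudoscalar form factor.

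Section 2 isolates the combination of form factors that light leptons leave undetermined. Section 3 derives the bound on it. Section 4 contains the numerical results, a comparison with other predictions, and the conclusion.

\section{Formalism of semi-leptonic decays}

Let $M$, $v$ and $M_f$, $v'$ be the masses and velocities of the $B_q$ and $D_q^*$ mesons. We treat $D_q^*$ as stable, neglect long-distance QED effects, and write
\begin{equation}
r=\frac{M_f}{M},\quad w=v\cdot v'=\cosh\eta,\quad s=\sinh\eta,\quad \hat q^2=\frac{q^2}{M^2}=1-2wr+r^2 .
\end{equation}
The form factors are defined by
\begin{equation}\label{ff}
\begin{split}
\langle D_q^*|\bar c\gamma^\mu b|B_q\rangle&=i\sqrt{MM_f}\,h_V\,\varepsilon^{\mu\nu\alpha\beta}\epsilon^*_\nu v'_\alpha v_\beta ,\\
\langle D_q^*|\bar c\gamma^\mu\gamma_5 b|B_q\rangle&=\sqrt{MM_f}\left[(w+1)h_{A_1}\epsilon^{*\mu}-(\epsilon^*\cdot v)(h_{A_2}v^\mu+h_{A_3}v'^\mu)\right].
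\end{split}
\end{equation}
In the heavy quark limit $h_{A_2}=0$ and $h_V=h_{A_1}=h_{A_3}=\xi(w)=1-\rho^2(w-1)+\dots$. Decays to light leptons determine the shape of $h_{A_1}$ and the two ratios
\begin{equation}
R_1=\frac{h_V}{h_{A_1}},\qquad R_2=\frac{h_{A_3}+rh_{A_2}}{h_{A_1}} .
\end{equation}

With $\varepsilon=m_\ell^2/q^2$, the differential width for any lepton mass is (see e.g.\ Ref.~\cite{Fajfer})
\begin{equation}\label{rate}
\frac{d\Gamma}{dw}=\frac{G_F^2\eta_{\rm EW}^2|V_{cb}|^2M^2M_f^3}{48\pi^3}\,s\,(w+1)^2h_{A_1}^2(1-\varepsilon)^2\left[\Big(1+\frac\varepsilon2\Big)T+\frac{3\varepsilon}{2}S\right],
\end{equation}
where
\begin{equation}
\begin{split}
T&=2\hat q^2\Big[1+\frac{w-1}{w+1}R_1^2\Big]+\big[w-r-(w-1)R_2\big]^2,\qquad S=\frac{w-1}{w+1}X^2,\\
Xh_{A_1}&=(w+1)h_{A_1}-(1-wr)h_{A_2}-(w-r)h_{A_3}=2\sqrt r\,A_0 .
\end{split}
\end{equation}
The pseudoscalar form factor $A_0$ enters only through the term proportional to the lepton mass.

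We now introduce
\begin{equation}
\Delta(w)=h_V+h_{A_2}-h_{A_3}.
\end{equation}
Since $(1+r)h_{A_2}=(R_2-R_1)h_{A_1}+\Delta$, we have the identity
\begin{equation}\label{X}
X=w+1-(w-r)R_2+\frac{\hat q^2}{1+r}\left(R_1-R_2-\frac{\Delta}{h_{A_1}}\right).
\end{equation}
The $\tau$ rate is therefore determined by light-lepton data and $\Delta$. We need $\Delta$ only for $q^2\ge m_\tau^2$, that is for $w\le1.355$ in $B$ decay and $w\le1.328$ in $B_s$ decay. In both cases $\eta<0.83$.

\section{The light cloud overlap method}

\subsection{Meson states}

We work in the usual setting of the heavy quark sum rules \cite{BSUV,Uraltsev,Jugeau}. Hard gluons and virtual heavy quark pairs belong to the short-distance coefficients and are left out until Section 3.4. All orders of the tree-level expansion in the inverse masses are kept.

Removing the heavy quark $Q$ of a meson $H$ at the origin leaves a state of the light fields around a colour source, which we call a cloud. If $\mathcal H$ is the Hilbert space of clouds, then $\Psi_H=Q(0)|H\rangle/\sqrt{2M_H}$ is a Dirac spinor with values in $\mathcal H$. In gauge-invariant terms, its components are the matrix elements of $\bar h\Gamma Q$ between $H$ and all hadronic states containing an auxiliary static quark $h$. Completeness and the conservation of heavy quark number give
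\begin{equation}\label{overlap}
\frac{\langle H'|\bar Q'\Gamma Q|H\rangle}{2\sqrt{M_HM_{H'}}}=\langle\Psi_{H'}|\gamma^0\Gamma|\Psi_H\rangle,\qquad \|\Psi_H\|=1\ \text{ for $H$ at rest}.
\end{equation}
The Lorentz group acts unitarily on $\mathcal H$. For a static quark, $\Psi_H$ is a free spinor coupled to a cloud of definite spin \cite{Falk,LOR}. No other dynamical assumption is made.

Take the $D_q^*$ at rest, with linear polarization $i$. The upper and lower components of the charm field each carry spin $1/2$, so the cloud has spin $j=1/2$ or $3/2$. Let $|j;i\rangle$ be the angular state in which $j$ and the quark spin couple to $J=1$. In terms of $|J,J_z\rangle$,
\[
|j;3\rangle=|1,0\rangle,\qquad |j;1\rangle=\frac{|1,-1\rangle-|1,1\rangle}{\sqrt2}.
\]
For any $m_c$ the most general wave function is
\begin{equation}\label{wf}
\Psi_{D^*}^{\,i}=\sum_{j=1/2,\,3/2}\begin{pmatrix}U_j\otimes|j;i\rangle\\ L_j\otimes|j;i\rangle\end{pmatrix},\qquad \sum_j\left(\|U_j\|^2+\|L_j\|^2\right)=1 .
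\end{equation}
The vectors $U_j$ and $L_j$ play the role of the radial functions of a Salpeter amplitude, but they contain any number of gluons and light quarks. The $U_j$ have the parity of the ground state cloud, and the $L_j$ have the opposite parity. We define
\[
P_U=\|U_{3/2}\|^2,\qquad P_L=\|L_{3/2}\|^2 .
\]
In a quark model $P_U$ would be the $D$-wave probability.

A $B_q$ meson at rest has $J=0$, so its cloud has $j=1/2$ only, whatever the value of $m_b$. At zero recoil Eqs.~\eqref{ff} and \eqref{overlap} give $h_{A_1}(1)=\langle\Psi^3_{D^*}|\Sigma_3|\Psi_B\rangle$, where $\Sigma_3={\rm diag}(\sigma_3,\sigma_3)$. Since $\Sigma_3\Psi_B$ is a unit vector with $j=1/2$, we get $h_{A_1}^2(1)\le\|U_{1/2}\|^2+\|L_{1/2}\|^2$. Hence
\begin{equation}\label{norm}
P_U+P_L\le1-h_{A_1}^2(1).
\end{equation}
This form of the zero recoil sum rule \cite{BSUV} holds at the physical values of both masses.

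\subsection{The combination $\Delta$ as a single overlap}

Now let the $b$ quark be static, and let the $B_q$ move along the $z$ axis with rapidity $\eta$. In this frame only the static meson is boosted, and its boost is known exactly. Denote the ground state cloud by $\psi_\pm$, the quark spinors by $\chi_{\uparrow,\downarrow}$, and the boost on $\mathcal H$ by $\Lambda_\eta$. With $Y=\cosh(\eta/2)$ and $y=\sinh(\eta/2)$,
\begin{equation}
\Psi_B=\begin{pmatrix}Y\,\Phi\\ y\,\sigma_3\Phi\end{pmatrix},\qquad
\Phi=\frac{1}{\sqrt2}\left[(\Lambda_\eta\psi_-)\chi_\uparrow-(\Lambda_\eta\psi_+)\chi_\downarrow\right].
\end{equation}

Let $u_i$ be the overlap of the upper component of $\Psi^i_{D^*}$ with $\sigma_i\Phi$, and $l_i$ the overlap of its lower component with $\sigma_i\sigma_3\Phi$. We evaluate the axial components $A^3$, $A^0$ for $i=3$, and the components $A^1$, $-iV^2$ for $i=1$. Comparing Eq.~\eqref{overlap} with Eq.~\eqref{ff}, and using $w+1=2Y^2$ and $s=2Yy$, we obtain
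\begin{equation}
\begin{aligned}
Yu_3+yl_3&=Y^2h_{A_1}+2Y^2y^2h_{A_2},&\qquad yu_3+Yl_3&=Yy\,(wh_{A_2}+h_{A_3}),\\
Yu_1+yl_1&=Y^2h_{A_1},& yu_1+Yl_1&=Yy\,h_V .
\end{aligned}
\end{equation}
The sign in the last equation is the one for which $h_V\to\xi$. Eliminating the lower components gives
\[
u_3=Y^3h_{A_1}+Yy^2(h_{A_2}-h_{A_3}),\qquad u_1=Y^3h_{A_1}-Yy^2h_V ,
\]
and therefore
\begin{equation}\label{diff}
u_3-u_1=Yy^2\Delta .
\end{equation}

Parity turns $\Lambda_\eta$ into $\Lambda_{-\eta}$. In $u_i$ we may thus replace $\Lambda_\eta$ by $E=(\Lambda_\eta+\Lambda_{-\eta})/2$. This operator commutes with $J_z$. It also commutes with the rotation by $\pi$ about the second axis, which sends $|j,m\rangle$ to $(-1)^{j-m}|j,-m\rangle$. It follows that
\begin{equation}
E\psi_\pm=a_{1/2}\otimes|\tfrac12,\pm\tfrac12\rangle\ \pm\ a_{3/2}\otimes|\tfrac32,\pm\tfrac12\rangle+(j\ge\tfrac52),
\end{equation}
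with radial vectors $a_j(w)$. For $j=3/2$ the required Clebsch-Gordan coefficients are
\[
\langle\tfrac32,\pm\tfrac12;\tfrac12,\mp\tfrac12|1,0\rangle=\pm\frac1{\sqrt2},\qquad
\langle\tfrac32,\pm\tfrac12;\tfrac12,\pm\tfrac12|1,\pm1\rangle=\mp\frac12 .
\]
Projecting $\sigma_3\Phi$ and $\sigma_1\Phi$ on $J=1$ we find
\begin{equation}
u_3=\langle U_{1/2}|a_{1/2}\rangle+\langle U_{3/2}|a_{3/2}\rangle,\qquad
u_1=\langle U_{1/2}|a_{1/2}\rangle-\tfrac12\langle U_{3/2}|a_{3/2}\rangle .
\end{equation}
Together with Eq.~\eqref{diff} and $2y^2=w-1$, this gives
\begin{equation}\label{exact}
\Delta(w)=\frac{3\,\langle U_{3/2}|a_{3/2}(w)\rangle}{(w-1)\,Y}.
\end{equation}
The $S$-wave component and both lower components of the $D_q^*$ have cancelled. The whole dependence on $m_c$ is in the vector $U_{3/2}$, whose norm is limited by Eq.~\eqref{norm}.

\subsection{The norm of the boosted cloud}

It remains to bound $\|a_{3/2}\|$, which is a property of the static meson. The only irreducible unitary representations of $SL(2,\mathbb C)$ that contain spin $1/2$ are those of the principal series with lowest spin $1/2$. They are labelled by a real number $\lambda$ and contain each half-integer spin once \cite{Naimark}. The decomposition of $\psi_+$ therefore defines a probability measure in $\lambda$ \cite{LOR}. We denote its average by $\langle\cdots\rangle_\lambda$.

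In each of these representations the states with $J_z=1/2$ are functions $f(c)\in L^2[-1,1]$, and
\begin{equation}
\begin{gathered}
(\Lambda_\eta f)(c)=(w+cs)^{-1+i\lambda}f\Big(\frac{s+cw}{w+cs}\Big),\\
f_{1/2}=\sqrt{\frac{1+c}{2}},\qquad f_{3/2}=\frac{\sqrt{1+c}\,(3c-1)}{2}.
\end{gathered}
\end{equation}
Put $e^t=w+cs$ with $|t|\le\eta$, so that $1\pm c=2e^{(t\mp\eta)/2}\sinh[(\eta\pm t)/2]/s$. The boost matrix elements are
\[
D_j=\langle f_j|\Lambda_\eta f_{1/2}\rangle=e^{\eta/2}\int_{-1}^1 dc\,f_jf_{1/2}\,e^{(i\lambda-3/2)t}.
\]
For $j=3/2$ we use $2\sqrt2f_{3/2}f_{1/2}=-\frac{d}{dc}[(1+c)^2(1-c)]$ and integrate by parts. The results are
\begin{equation}\label{D}
\begin{split}
D_{1/2}&=\frac1{s^2}\int_{-\eta}^{\eta}dt\,e^{i\lambda t}\sinh\frac{\eta+t}{2},\\
D_{3/2}&=\frac{\sqrt2\,(i\lambda-\frac32)}{s^3}\int_{-\eta}^{\eta}dt\,e^{i\lambda t}(w-\cosh t)\sinh\frac{\eta+t}{2}.
\end{split}
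\end{equation}
Expanding $Y\xi=\langle{\rm Re}\,D_{1/2}\rangle_\lambda$ to order $\eta^2$ reproduces the known relation \cite{LOR}
\begin{equation}\label{slope}
\langle\lambda^2\rangle_\lambda=3\left(\rho^2-\tfrac34\right).
\end{equation}
The part of $D_{3/2}$ that is even in $\eta$ gives
\begin{equation}\label{a32}
\|a_{3/2}\|^2=\frac{2Y^2}{s^6}\left\langle\left(\lambda^2+\tfrac94\right)I^2\right\rangle_\lambda,\qquad
I=\int_{-\eta}^{\eta}dt\,(w-\cosh t)\sinh\frac t2\,\sin\lambda t .
\end{equation}

We now bound the quantity under the average by a multiple of $\lambda^2$. Write
\[
(w-\cosh t)\sinh\frac t2=\frac14(\eta^2-t^2)\,t\,n(t).
\]
The function $n(t)$ is a power series in $t^2$ with positive coefficients. It therefore grows from $n(0)=s^2/(\eta Y)^2$ to $n(\eta)=Yn(0)$. With $x=\lambda\eta$ and the spherical Bessel function $j_2$,
\begin{equation}\label{I}
I=n(0)\,\eta^4\left[\frac{j_2(x)}{x}+\theta\right],\qquad|\theta|\le(Y-1)\min\left(\frac18,\frac{|x|}{15}\right).
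\end{equation}
The two bounds on $\theta$ follow from $|\sin\lambda t|\le1$ and $|\sin\lambda t|\le|\lambda t|$.

The positive zeros $x_k$ of $j_2$ satisfy $15j_2(x)/x^2=\prod_k(1-x^2/x_k^2)$ and $\sum_kx_k^{-2}=1/14$. Hence $0\le15j_2(x)/x^2\le e^{-x^2/14}$ for $|x|\le x_1\simeq5.76$. Setting $b=9\eta^2/4$ and maximizing over $x^2$,
\begin{equation}\label{bessel}
\left(1+\frac b{x^2}\right)\frac{j_2^2(x)}{x^2}\le\frac{(x^2+b)\,e^{-x^2/7}}{225}\le c_0^2\,e^{b/7},\qquad c_0^2=\frac{7}{225\,e}=0.011445 .
\end{equation}
For $|x|>x_1$ we use $j_2^2\le x^{-2}+3x^{-4}+9x^{-6}$. For $\eta\le0.83$ the left side of Eq.~\eqref{bessel} is then below $0.0011$, so it is bounded by $c_0^2e^{b/7}$ for all $x$. Eqs.~\eqref{I} and \eqref{bessel} give
\begin{equation}
\begin{split}
\frac{\sqrt{\lambda^2+9/4}\;|I|}{|\lambda|\,n(0)\,\eta^4}&\le c_0\,e^{9\eta^2/56}+(Y-1)\sqrt{\frac1{64}+\frac{\eta^2}{100}}\\
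&\le c_0\,(1+0.35\,\eta^2)\le1.002\,c_0\,\frac{s^2}{\eta^2}.
\end{split}
\end{equation}
For the second step, subtract $c_0$ and divide by $\eta^2$. The left side is then increasing in $\eta$, so it suffices to check $\eta=0.83$, where the step reads $0.13261<0.13278$. The third step follows from $s^2/\eta^2\ge1+\eta^2/3+2\eta^4/45$, because the remaining quadratic in $\eta^2$ has a negative discriminant.

Inserting this in Eq.~\eqref{a32}, and using Eq.~\eqref{slope} and $s^2/Y^2=2(w-1)$, we get
\begin{equation}
\|a_{3/2}\|^2\le12\,(1.002\,c_0)^2\left(\rho^2-\tfrac34\right)(w-1)\le\frac5{36}\left(\rho^2-\tfrac34\right)(w-1).
\end{equation}
The Schwarz inequality applied to Eq.~\eqref{exact} now yields our main result. For $1\le w\le1.36$,
\begin{equation}\label{main}
\boxed{\ (w^2-1)\,\Delta^2(w)\le\kappa^2\equiv\frac52\left(\rho^2-\frac34\right)P_U,\qquad P_U\le1-h_{A_1}^2(1)-P_L .\ }
\end{equation}
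Since $P_L\ge0$, it can be dropped, and the bound then involves no expansion in $1/m_c$.

The constant is close to the best that these assumptions allow. Take $U_{3/2}$ parallel to $a_{3/2}$, and a measure supported at $\lambda=0$ and $|\lambda|=2.5/\eta$. As $\eta\to0$, equality is reached with $5/2$ replaced by $216\,[j_2(2.5)/2.5]^2=2.34$.

As a check, consider $w\to1$ at first order in $1/m_c$, where $\Delta=4\chi_2/m_c$. With $\sigma^2=\xi''(1)$, Eq.~\eqref{D} gives $15\sigma^2=\langle(\lambda^2+\frac94)(\lambda^2+\frac{25}4)\rangle_\lambda$, and Eq.~\eqref{a32} becomes $\|a_{3/2}\|^2=(4\sigma^2-5\rho^2)\eta^4/30$. Eq.~\eqref{exact} then implies
\[
P_U\ge\frac{160}{3}\,\frac{[\chi_2(1)/2m_c]^2}{4\sigma^2-5\rho^2},
\]
in agreement with Eqs.~(44) and (51) of Ref.~\cite{Jugeau}.

\subsection{The remaining corrections}

The bound becomes stronger if the leading term of $P_L$ is used. At this order the lower component is $\vec\sigma\cdot\vec\pi/2m_c$ times the upper one, where $\vec\pi$ is the covariant momentum. The expectation value of $(\vec\sigma\cdot\vec\pi)^2$ is $\mu_\pi^2-\mu_G^2$ in the pseudoscalar meson and $\mu_\pi^2+\mu_G^2/3$ in the vector meson. Between $j=1/2$ clouds, $\vec\sigma\cdot\vec\pi$ is proportional to $\vec\sigma\cdot\vec j$, whose eigenvalues for $J=0$ and $J=1$ are in the ratio $-3:1$. The $j=1/2$ part in the vector meson is thus $(\mu_\pi^2-\mu_G^2)/9$, and the rest gives
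\begin{equation}\label{PL}
P_L=\frac{2\mu_\pi^2+\mu_G^2}{9m_c^2}+O(1/m_c^3).
\end{equation}

Next consider a finite $m_b$. For a static charm quark and arbitrary $m_b$, spin symmetry gives the matrix element the form
\[
{\rm Tr}\left[(\gamma\cdot\epsilon^*)(1+\gamma\cdot v')\,\Gamma\,(\zeta_1+\zeta_2\,\gamma\cdot v)\gamma_5\right]
\]
with two functions $\zeta_{1,2}(w)$ \cite{FN}. Only $\zeta_2$ contributes to the $\varepsilon^{\mu\nu\alpha\beta}$ and $\epsilon^*\cdot v$ terms, and it gives $h_V=h_{A_3}$ and $h_{A_2}=0$. So $\Delta$ has no term of pure order $1/m_b^n$, and the first correction to Eq.~\eqref{exact} is of order $1/(m_bm_c)$.

Hard gluons add to $\Delta$ the term $\Delta_{\rm pert}=(\alpha_s/\pi)(C_{V_1}-C_{A_1}+C_{A_2}-C_{A_3})\,\xi$, with the one-loop coefficients collected in Ref.~\cite{BLPR}. Let $z=m_c/m_b$, $\bar x=1-x$ and $N=x^2+\bar x^2z^2+2x\bar xzw$. In Feynman parameter form,
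\[
C_{V_1}-C_{A_1}=\frac43\int_0^1dx\,\frac zN,\qquad C_{A_2}-C_{A_3}=-\frac23\int_0^1dx\,\frac{2z+(x-\bar xz)^2}{N}.
\]
The two pieces largely cancel:
\begin{equation}\label{pert}
\Delta_{\rm pert}=-\frac{2\alpha_s}{3\pi}\,\xi\int_0^1dx\,\frac{(x-\bar xz)^2}{N}\simeq-0.025\,h_{A_1}
\end{equation}
for $\alpha_s=0.26$ and $z=0.29$, with little dependence on $w$. The bound \eqref{main} applies to $\Delta-\Delta_{\rm pert}$. In Eq.~\eqref{norm}, $h_{A_1}(1)$ is to be divided by the short-distance factor of the axial current. Terms of order $1/(m_bm_c)$, $\alpha_s/m_{b,c}$ and $\alpha_s^2$ are not covered by the proof, and we estimate them below.

Finally we pass to the ratio. Let $\bar X$ and $\bar R$ be the values obtained from Eqs.~\eqref{rate} and \eqref{X} with $\Delta=\Delta_{\rm pert}$, and let $d\bar R_S/dw$ be the part of $d\bar R/dw$ that comes from $S$. Eq.~\eqref{main} states that $|X/\bar X-1|\le\kappa\,g(w)$, where
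\begin{equation}
g(w)=\frac{\hat q^2}{(1+r)\,s\,h_{A_1}\bar X}.
\end{equation}
Squaring and integrating, we obtain
\begin{equation}\label{Rbound}
\bar R-2I_1\kappa\ \le\ R\ \le\ \bar R+2I_1\kappa+I_2\kappa^2,\qquad I_n=\int dw\,\frac{d\bar R_S}{dw}\,g^n .
\end{equation}
The integrals converge at zero recoil because $d\bar R_S/dw\propto s^3$.

\section{Numerical Results and Discussions}

For the zero recoil form factors we use $h_{A_1}(1)=0.906(13)$ for $B\to D^*$ \cite{FNAL14} and $0.902(13)$ for $B_s\to D_s^*$ \cite{McLean}. Following Ref.~\cite{GMU}, at a cutoff of $0.75$ GeV we take the short-distance factor $0.98(1)$ and
\begin{equation}
\mu_\pi^2=0.4~{\rm GeV}^2,\qquad\mu_G^2=0.3~{\rm GeV}^2,\qquad m_c=1.2~{\rm GeV}.
\end{equation}
Eq.~\eqref{PL} then gives $P_L=0.085$. We assign it a $30\%$ error and use it for both spectators.

The static slope is not measured directly. We take $\rho^2=1.2(2)$, and $1.3(2)$ for a strange spectator. A larger slope weakens the bound. Our value lies above the measured slope of $h_{A_1}$. It also lies above the sum rule estimate $\rho^2\simeq\frac34+(\mu_\pi^2-\mu_G^2)/3\delta^2\simeq1.0$ \cite{Uraltsev}, where $\delta\simeq0.4$ GeV is the $P$-wave excitation energy.

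We consider two cases. Case I drops $P_L$ and holds to all orders in $1/m_c$. Case II keeps the leading term of $P_L$. The resulting limits are given in table \ref{tab:kappa}.

\begin{table}[htbp]
\centering
\caption{\label{tab:kappa}Upper limits on $P_U$ and $\kappa$.}
\begin{tabular}{lcccc}
\toprule
Channel&$P_U$ (I)&$\kappa$ (I)&$P_U$ (II)&$\kappa$ (II)\\
\midrule
$B\to D^*$&$0.145(30)$&$0.40(10)$&$0.060(39)$&$0.26(10)$\\
$B_s\to D_s^*$&$0.153(30)$&$0.46(10)$&$0.068(39)$&$0.31(10)$\\
\bottomrule
\end{tabular}
\end{table}

For $B\to D^*\ell\nu$ we represent the data by the HFLAV average \cite{HFLAV19} in the form of Ref.~\cite{CLN},
\begin{equation}\label{CLN}
\begin{split}
h_{A_1}(w)/h_{A_1}(1)&=1-8\rho_A^2Z+(53\rho_A^2-15)Z^2-(231\rho_A^2-91)Z^3,\\
R_1(w)&=R_1(1)-0.12(w-1)+0.05(w-1)^2,\\
R_2(w)&=R_2(1)+0.11(w-1)-0.06(w-1)^2.
\end{split}
\end{equation}
Here $Z=(Y-1)/(Y+1)$, $\rho_A^2=1.122(24)$, $R_1(1)=1.270(26)$ and $R_2(1)=0.852(18)$. These expressions serve only to interpolate measured distributions. Their fixed coefficients come from the HQE, so we add a separate error for the shape below.

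We use $r=0.38076$ and $m_\tau^2/M^2=0.11327$, and set $m_\ell=0$ in the denominator. The integrals are done with the four-point Gauss rule for a square-root end point, so that they can be checked by hand. For an upper limit $w_m$ the nodes are $w_i=1+(w_m-1)x_i$, with
\begin{equation}
\begin{split}
x_i&=0.10514,\ 0.37622,\ 0.69895,\ 0.93733,\\
W_i&=0.20256,\ 0.31970,\ 0.30206,\ 0.15737 .
\end{split}
\end{equation}
Table \ref{tab:nodes} lists the integrands and the weights $\Omega_i=(w_m-1)W_i\,s\,(w+1)^2h_{A_1}^2(w)/h_{A_1}^2(1)$.

\begin{table}[htbp]
\centering
\caption{\label{tab:nodes}Integrands for $B\to D^*\ell\nu$ (left) and $B\to D^*\tau\nu$ (right), with $\Delta=\Delta_{\rm pert}$.}
\begin{tabular}{ccc|cccccc}
\toprule
$w$&$\Omega$&$T$&$w$&$\Omega$&$\varepsilon$&$T$&$S$&$g$\\
\midrule
1.0529&0.1261&1.1074&1.0373&0.0757&0.3190&1.1211&0.0461&0.676\\
1.1895&0.3324&0.9574&1.1335&0.2066&0.4020&1.0252&0.1535&0.311\\
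1.3520&0.3732&0.7195&1.2480&0.2407&0.5820&0.8782&0.2630&0.175\\
1.4720&0.2041&0.5119&1.3326&0.1353&0.8700&0.7507&0.3332&0.109\\
\bottomrule
\end{tabular}
\end{table}

The denominator is $\sum\Omega T=0.8308$. The $T$ and $S$ terms contribute $0.2248$ and $0.0220$ to the ratio, so that
\begin{equation}
\bar R(D^*)=0.2468,\qquad I_1=0.00536,\qquad I_2=0.0016 .
\end{equation}
Eq.~\eqref{Rbound} then gives
\begin{equation}\label{resD}
0.242\le R(D^*)\le0.251\quad({\rm I}),\qquad0.244\le R(D^*)\le0.250\quad({\rm II}).
\end{equation}
With a muon in the denominator all these values rise by about $0.001$.

The end points have four sources of uncertainty.
\begin{enumerate}
\item \emph{Fitted parameters.} The derivatives of $\bar R$ with respect to $\rho_A^2$, $R_1(1)$ and $R_2(1)$ are $0.056$, $0.0004$ and $0.045$. With the correlation $-0.82$ between $\rho_A^2$ and $R_2(1)$, the error is $0.0008$.
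\item \emph{Shape of Eq.~\eqref{CLN}.} At fixed recoil spectrum, changing the ratios in the $\tau$ region shifts $\bar R$ by $0.002\,\delta R_1-0.022\,\delta R_2$. We allow $\delta R_{1,2}=\pm0.1$, and a further $0.001$ for the spectrum, which gives $0.0024$. As a check, the central values of the free-shape fit to Belle data in Ref.~\cite{Ferlewicz} (table IV, last column) give $\bar R=0.2445$.
\item \emph{Higher orders.} The terms not covered by the proof are expected to change $\Delta/h_{A_1}$ by a few times $0.01$. We allow $\pm0.1$, which gives $0.0005$.
\item \emph{The limit on $\kappa$.} The errors in table \ref{tab:kappa} give $0.0011$.
\end{enumerate}
The sum in quadrature is $0.003$. The allowances in items 2 and 3, and the errors assigned to $\rho^2$ and $P_L$, are estimates and not bounds.

For $B_s\to D_s^*$ we use directly the fractions $N_i$ of the muon spectrum measured by LHCb in seven bins of $w$ \cite{LHCb}. Then $\bar R=\sum_iN_ik_i$ and $I_1=\sum_iN_ik_i'$. Here $k_i$ is the $\tau/\mu$ ratio in bin $i$ from Eq.~\eqref{rate}, and $k_i'$ is its $S$ part weighted with $g$. We take $R_1$ and $R_2$ from Eq.~\eqref{CLN}, and use $\rho_A^2=1.16$ \cite{LHCb} for the shape of $h_{A_1}$ inside a bin and in $g$. The values, for $r=0.39356$ and $m_\tau^2/M^2=0.10962$, are shown in table \ref{tab:bins}.

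\begin{table}[htbp]
\centering
\caption{\label{tab:bins}The $B_s\to D_s^*\mu\nu$ spectrum \cite{LHCb} and the weights of its bins.}
\begin{tabular}{lccccccc}
\toprule
upper edge&1.1087&1.1688&1.2212&1.2717&1.3226&1.3814&1.4667\\
\midrule
$N_i$&0.183&0.144&0.148&0.128&0.117&0.122&0.158\\
$k_i$&0.518&0.436&0.343&0.220&0.067&0.000&0\\
$k_i'$&0.0074&0.0098&0.0091&0.0065&0.0021&0.0000&0\\
\bottomrule
\end{tabular}
\end{table}

We find $\bar R(D_s^*)=0.2444$, $I_1=0.0052$ and $I_2=0.0015$, and hence
\begin{equation}\label{resDs}
0.240\le R(D_s^*)\le0.250\quad({\rm I}),\qquad0.241\le R(D_s^*)\le0.248\quad({\rm II}).
\end{equation}
With the published covariance $C_{ij}$, the spectrum contributes an error $[\sum_{ij}(k_i-\bar R)C_{ij}(k_j-\bar R)]^{1/2}=0.0041$. We enlarge $\delta R_{1,2}$ to $\pm0.15$ to allow for $SU(3)$ breaking, which gives $0.003$. The total uncertainty of each end point is $0.005$.

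\begin{table}[htbp]
\centering
\caption{\label{tab:comp}SM predictions and the experimental average. Square brackets denote allowed ranges and are followed by the uncertainty of their end points.}
\begin{tabular}{lcc}
\toprule
&$R(D^*)$&$R(D_s^*)$\\
\midrule
this work, case I&$[0.242,\,0.251]\pm0.003$&$[0.240,\,0.250]\pm0.005$\\
this work, case II&$[0.244,\,0.250]\pm0.003$&$[0.241,\,0.248]\pm0.005$\\
BS method \cite{Zhou}&$0.249^{+0.001}_{-0.002}$&$0.251^{+0.002}_{-0.003}$\\
first-order HQE and data \cite{BGS}&$0.260(8)$&\\
second-order HQE \cite{BJD}&$0.247(6)$&\\
constrained second-order HQE and data \cite{BLPRXP}&$0.249(3)$&\\
second-order HQE and lattice \cite{BGJD}&&$0.2605(47)$\\
lattice and unitarity \cite{MSV}&$0.262(9)$&\\
FLAG \cite{FLAG}&$0.2582(51)$&$0.266(9)$\\
HFLAV \cite{HFLAV}&$0.254(5)$&\\
experiment \cite{Balta}&$0.281(11)$&\\
\bottomrule
\end{tabular}
\end{table}

Table \ref{tab:comp} compares our results with other predictions. For the central inputs, the charm mass corrections of all orders together can move $R(D^*)$ away from $\bar R$ by at most $0.0046$, or by $0.0029$ in case II. Both numbers are smaller than one standard deviation of the HFLAV and FLAG values. If range II is treated as a flat distribution and combined with the other errors, the result is $R(D^*)=0.247(3)$. The BS values of Ref.~\cite{Zhou} agree with our ranges within the errors. The predictions dominated by lattice shapes lie above them by one to two standard deviations.

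To reach the experimental central value one would need $\kappa\simeq2.4$. Even in case I this requires a slope $\rho^2\simeq16$. The measured $R(D^*)$ exceeds our all-order upper limit by $2.6\sigma$.

The result has two limitations. First, some global fits quote smaller errors, for example $0.001$ within a single scenario of Ref.~\cite{BLPRXP}. We do not reach that nominal precision. Those errors are conditional on a truncation of the expansion or on lattice values of the pseudoscalar form factor, and Eq.~\eqref{Rbound} needs neither. Second, the cancellation in Eq.~\eqref{exact} requires a vector meson, and its use requires a measured light-lepton distribution. We therefore give no improved values of $R(D)$, $R(D_s)$, $R(\eta_c)$ or $R(J/\psi)$.

To conclude, the part of the $B_{(s)}\to D^*_{(s)}\tau\nu$ amplitude that light leptons cannot determine reduces to one overlap with the $D$-wave component of the vector meson. This overlap is bounded to all orders in $1/m_c$ by $h_{A_1}(1)$ and the Isgur-Wise slope. Given the light-lepton data, relativistic corrections of the charm quark cannot raise $R(D^*)$ to its measured central value. The largest remaining errors of the end points come from $R_2(w)$ at low recoil and from the $B_s$ spectrum, and both can be reduced by experiment.

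\end{document}
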